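\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\renewcommand{\S}{\mathcal S}
\newcommand{\Q}{\mathcal Q_\alpha}
\newcommand{\one}{\mathbf 1}
\newcommand{\nb}{\bar n}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Exact rates for multi-purpose locally differentially private data release}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
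We determine how accurately differentiable functionals of a density can be estimated from one locally private data release that does not depend on the functional. We construct a single non-interactive mechanism and prove matching lower bounds, including all logarithmic factors, for every privacy level. The results cover the atomic and smooth functionals of Randrianarisoa, Steinberger and Szab\'o without their conditions linking the order of the functional to the smoothness of the density. For atomic functionals, serving finitely many smoothness levels costs only a constant, while serving an interval of them divides the private sample size by a logarithm. Adaptation divides it by a second logarithm. For smooth functionals we find the rate for every regularity of the derivative, and hence the exact range in which the parametric rate is attainable.
\end{abstract}

\section{Introduction}

Under local differential privacy, each data owner randomizes her own observation, and her privacy budget $\alpha$ is spent at that moment. Optimal mechanisms are usually designed for one target \citep{DJW18,RS20}, which is of little help to an analyst who arrives later with a different question. \citet{RSS25} therefore asked for one release $Z_1,\dots,Z_n$ from which all differentiable functionals $\Lambda(f)$ of the underlying density can be estimated optimally. Their spline wavelet mechanism achieves this up to logarithmic factors, for bounded $\alpha$, and under several restrictions on $\Lambda$ and $f$. This paper finds the exact rates.

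Point evaluation shows what is at stake. If $x_0$ is known in advance, a data owner who is asked about $f(x_0)$ only has to report on the neighbourhood of $x_0$. A release that serves every $x_0$ must be informative about all wavelet coefficients at the relevant resolution level. This takes up a fixed share of the information that a private message can carry. Finitely many levels can thus be served at the price of a constant. An interval of smoothness values involves about $\log n$ levels, and a logarithm is lost. We show that this loss multiplies the classical logarithmic price of pointwise adaptation.

\subsection{Related results}

Following \citet{GM92}, \citet{RSS25} consider densities of integer smoothness $p$ and functionals whose linearization has a quadratic remainder involving $m$ derivatives. For \emph{atomic} functionals of index $s$, such as $f^{(s)}(x_0)$, and bounded $\alpha$, their Theorem~6.2 gives the rate $(n\alpha^2/\log^{2+\epsilon}n)^{-(p-s)/(2p+2)}$ when $p\ge\max(s+1,m+2,2m-s)$. Their adaptive Theorem~7.3 has $\log^{3+\epsilon}n$ in place of $\log^{2+\epsilon}n$. For \emph{smooth} functionals, their Theorem~6.3 gives the parametric rate when $p>2m+2$ and the derivative is represented by a $C^1$ function. Their Theorem~5.2 has no logarithm, but uses a different mechanism, which depends on $p$ and is intended for atomic functionals only.

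\citet{BDKS20} obtained adaptive private density estimators up to logarithms. \citet{CCV25} then proved that the sharp adaptive rates correspond to the sample size $n\alpha^2/\log n$, both in $L^2$ and at a point. In their pointwise problem the point is fixed before the mechanism is chosen. \citet{ACLS24} studied adversarial losses, and \citet{LCH26} found the rate $\log(n\alpha^2)/\sqrt{n\alpha^2}$ for the critical Sobolev loss and for the distribution function in $L^2$. That upper bound underlies the case $t=1$ below. For finite families of linear queries see \citet{ENU20}, and for a mechanism tailored to $\int f^2$ see \citet{BRS23}.

Several of our tools are borrowed. The mechanism combines the sampling of a resolution level \citep{CKS19}, random rounding of a vector of wavelet values \citep{ACST21} and optimized unary encoding \citep{WBLJ17}. Trace bounds on private information appear in \citet{ACT20} and \citet{BCO20}, and the factor $e^\alpha$ at large $\alpha$ is known from discrete problems \citep{YB18}. Our nonlinear lower bounds combine the idea of random signs on a packing \citep[see][]{Nem00} with the regularization of \citet{LL86}. For adaptation we use thresholding \citep{DJKP96} and the two-point argument of \citet{Lep90} and \citet{BL96}.

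\subsection{Our contribution}

Let $N=n(e^\alpha-1)^2e^{-\alpha}$, so that $N\asymp n\alpha^2$ for bounded $\alpha$. In that regime, the optimal rate for atomic functionals is $N_{\rm eff}^{-(p-s)/(2p+2)}$, with $N_{\rm eff}$ given by the last two columns below.
\begin{center}
\begin{tabular}{l|c|cc}
 & earlier multi-purpose & \multicolumn{2}{c}{exact, when the release serves}\\
 & upper bound & finitely many $p$ & an interval of $p$\\\hline
analyst knows $p$, $p\ge 2m-s$ & $N/\log^{2+\epsilon}n$ & $N$ & $N/\log N$\\
analyst knows $p$, $p<2m-s$ & not covered & $N/\log N$ & $N/\log^2N$\\
analyst does not know $p$ & $N/\log^{3+\epsilon}n$ & $N/\log N$ & $N/\log^2N$
\end{tabular}
\end{center}
Thus $p\ge2m-s$ is exactly the condition under which no logarithm is lost, and violating it costs only a logarithm. The last entry shows that the pointwise rate of \citet{CCV25} cannot be attained over an interval of $p$ if the point is chosen after the release. The first entry alone could also be reached, under the hypotheses of \citet{RSS25}, by dividing the data owners among their mechanisms.

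For smooth functionals whose derivative is represented by a $C^t$ function, we find the optimal rate for all $p$, $m$ and $t\ge0$. For bounded $\alpha$ it is parametric if and only if
\[
t>1,\qquad\text{or}\qquad t>\tfrac12\ \text{ and }\ p\ge2m+1 .
\]
One mechanism attains all these rates, and the theorems hold for every $\alpha>0$. For large $\alpha$ the private sample size is $N\asymp ne^\alpha$. It lies strictly between the $n\alpha^2$ of the upper bounds and the $n(e^\alpha-1)^2$ of the lower bounds in \citet{RSS25}.

As in that paper, all mechanisms are non-interactive. The lower bounds for classes are worst-case statements, in which the hard functional may depend on $n$ and on the mechanism. For an individual functional, Theorem~\ref{thm:single} gives a lower bound that also holds against tailor-made mechanisms.

\subsection{Organization of the paper}

Section~\ref{sec:model} introduces the model and Section~\ref{sec:LB} states the lower bounds. Section~\ref{sec:wav} recalls facts on wavelets. The mechanism and the main theorem are in Section~\ref{sec:main}, adaptation is treated in Section~\ref{sec:adapt}, and Section~\ref{sec:ex} gives examples. The longer proofs are in the Appendix.

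\section{Notations and model assumptions}\label{sec:model}

For $u\ge0$, the norm $\|h\|_{C^u}$ on $[0,1]$ is $\sum_{l\le u}\|h^{(l)}\|_\infty$, plus the H\"older seminorm of order $u-\lfloor u\rfloor$ of $h^{(\lfloor u\rfloor)}$ if $u$ is not an integer. By $C^0$ we mean the bounded measurable functions. Fix $M>1$ and an integer $d\ge2$. The data $X_1,\dots,X_n$ are iid with a density in
\[
\W_p=\Big\{f\in C^p:\ f\ge0,\ \int_0^1f=1,\ \|f\|_{C^p}<M\Big\},\qquad 0<p\le d .
\]
These sets are convex and decrease in $p$. Let $\Q$ be the set of Markov kernels with $Q(\cdot|x)\le e^\alpha Q(\cdot|x')$ for all $x,x'\in[0,1]$. The analyst sees independent $Z_i\sim Q(\cdot|X_i)$, whose common law is denoted by $QP_f$.

Throughout, $m$ and $s$ are integers in $[0,p)$, and $t\in[0,d]$. A functional $\Lambda$ on a convex set $\W\subseteq\W_p$ is \emph{differentiable of order $m$} if there are linear functionals $T_f$ on $C^p$ and measures $\lambda_0,\dots,\lambda_m$ of mass at most one such that
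\begin{equation}\label{eq:diff}
|\Lambda(g)-\Lambda(f)-T_f(g-f)|\le\|g-f\|_{m,\lambda}^2:=\sum_{l=0}^m\int|(g-f)^{(l)}|^2d\lambda_l,\qquad f,g\in\W .
\end{equation}
We study two classes of such functionals.
\begin{itemize}
\item The \emph{atomic class} $\A_{m,s}$: $T_fh=\sum_{l\le s}\int h^{(l)}d\mu_{l,f}$, for arbitrary signed measures $\mu_{l,f}$ of total variation at most one.
\item The \emph{smooth class} $\S_{m,t}$: $T_fh=\int h\,\omega_f$ with $\|\omega_f\|_{C^t}\le1$.
\end{itemize}
The mean value theorem along segments gives
\begin{equation}\label{eq:lip}
|\Lambda(g)-\Lambda(f)|\le\|g-f\|_\Lambda,\qquad\text{where }\|h\|_\Lambda:=\sup_{f'\in\W}|T_{f'}h| .
\end{equation}

Up to constant multiples, these classes contain those of \citet{RSS25}. There the expansion is only required when $\|g-f\|_{C^m}\le\delta$, which is enough for \eqref{eq:lip}. For the other pairs in $\W_p$, the left side of \eqref{eq:diff} is therefore bounded, while $\|g-f\|_2$ is bounded away from zero by the Arzel\`a--Ascoli theorem. So it suffices to add Lebesgue measure to $\lambda_0$ and rescale.

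The risk of a mechanism for one functional and for a class $\mathcal L$ is
\[
R_p(Q,\Lambda)=\inf_{\hat\Lambda}\sup_{f\in\W}\E_f|\hat\Lambda(Z_1,\dots,Z_n)-\Lambda(f)|,\qquad R_p(Q,\mathcal L)=\sup_{\Lambda\in\mathcal L}R_p(Q,\Lambda).
\]
The last supremum includes all domains $\W$. The lower bounds for classes use only $\W=\W_p$.

To state the rates, put
\[
\kappa=(e^\alpha-1)^2e^{-\alpha},\qquad N=n\kappa,\qquad\nb=n\wedge N,\qquad L=\log\nb,
\]
and, for $a,b\in\{0,1\}$,
\[
r_{p,a,b}=\Big(\frac n{L^a}\Big)^{-\frac1{2p+1}}\vee\Big(\frac N{L^{a+b}}\Big)^{-\frac1{2p+2}},\qquad J_{p,a,b}=\Big\lceil\log_2\frac1{r_{p,a,b}}\Big\rceil,\qquad J_p^\circ=\Big\lceil\frac{\log_2N}{2p+1}\Big\rceil .
\]
We write $r_p=r_{p,0,0}$. Since $(\nb/L^2)^{1/(2p+2)}\le1/r_{p,a,b}\le\nb^{1/(2p+1)}$, we have $J_{p,a,b}\asymp L$. Finally, let $a(p)=\one\{p<2m-s\}$ and
\[
\sigma_{p,m,t}=\nb^{-1/2}+\begin{cases}
N^{-\frac{p+t}{2p+1}}+r_p^{2(p-m)}+LN^{-1/2}\one\{t=\frac12\},&p\ge2m+t,\\[3pt]
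r_p^{p+t}+LN^{-1/2}\one\{t=1\}+Ln^{-1/2}\one\{t=\frac12\},&p<2m+t.
\end{cases}
\]
All statements are for $\nb$ larger than a constant. The constants $c,C$ and those in $\lesssim,\asymp$ may depend on the fixed parameters, but never on $n$, $\alpha$ or $Q$. They are uniform in $p$ on the compact intervals that appear below.

\section{Minimax lower bounds}\label{sec:LB}

The results of this section are proved in Appendix~\ref{app:LB}. The first concerns one functional, to which the mechanism may be tailored. For bounded $\alpha$, these rates are those of Theorems~3.1 and~3.2 of \citet{RSS25}.

\begin{theorem}\label{thm:single}
Let $\Lambda$ satisfy \eqref{eq:diff}, and let $\W$ contain all densities that are close in $C^p$ to some strictly positive $f_0\in\W$. Then, with constants depending on $\Lambda$ and $f_0$:
\begin{enumerate}
\item[(i)] If $T_{f_0}g\ne0$ for some $g\in C^p$ with $\int g=0$, then $\inf_{Q\in\Q}R_p(Q,\Lambda)\gtrsim\nb^{-1/2}$.
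\item[(ii)] If $\Lambda\in\A_{m,s}$, $\mu_{s,f_0}$ has an atom and $p\ge2m-s$, then $\inf_{Q\in\Q}R_p(Q,\Lambda)\gtrsim r_p^{p-s}$.
\end{enumerate}
\end{theorem}

Next, one mechanism has to serve a whole class.

\begin{theorem}\label{thm:class}
For every $Q\in\Q$,
\[
R_p(Q,\A_{m,s})\gtrsim r_{p,a(p),0}^{p-s}\qquad\text{and}\qquad R_p(Q,\S_{m,t})\gtrsim\sigma_{p,m,t}.
\]
\end{theorem}

Any given mechanism loses a further logarithm at most values of $p$.

\begin{theorem}\label{thm:most}
Let $\mathcal I\subset(m\vee s,d]$ be a compact interval on which $a(p)$ is constant. For every $Q\in\Q$ and $\eta\in(0,1]$,
\[
R_p(Q,\A_{m,s})\ge c\,\eta\,r_{p,a(p),1}^{p-s}
\]
for all $p\in\mathcal I$ outside a set of Lebesgue measure at most $C\eta$.
\end{theorem}

\section{Wavelets}\label{sec:wav}

We use orthonormal boundary-corrected wavelets on $[0,1]$, of class $C^d$ and orthogonal to polynomials of degree $d$; see \citet{CDV93} and \citet[Section~4.3.5]{GN16}. For $j\ge j_*$, the $2^j$ scaling functions $\phi_{jk}$ span $V_j$, and the $2^j$ wavelets $\psi_{jk}$ span $V_{j+1}\ominus V_j$. Put $\psi_{j_*-1,k}=\phi_{j_*k}$. Let $P_j$ be the orthogonal projection on $V_j$, and let $h_j=\sum_k\langle h,\psi_{jk}\rangle\psi_{jk}$.

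The functions $\phi_{jk}$ and $\psi_{jk}$ have supports of length $O(2^{-j})$, which have bounded overlap within each level. Their $l$-th derivatives are $O(2^{j(l+1/2)})$ for $l\le d$. For $0\le u\le d$ and integers $m\le d$, we have the standard bounds
\begin{gather}
|\langle h,\psi_{jk}\rangle|\lesssim2^{-j(u+1/2)}\|h\|_{C^u},\qquad \Big\|\sum_kc_k\psi_{jk}\Big\|_{C^u}\lesssim2^{j(u+1/2)}\max_k|c_k|,\label{eq:W1}\\
\|h-P_jh\|_2\lesssim2^{-jm}\|h^{(m)}\|_2,\qquad\sum_j4^j\|h_j\|_2^2\lesssim\|h\|_{C^1}^2,\label{eq:W2}\\
\|h\|_{C^{1/2}}\lesssim\sup_{j,k}2^j|\langle h,\psi_{jk}\rangle|,\qquad\|P_jh\|_{C^1}\lesssim\|h\|_\infty+\operatorname{Lip}(h).\label{eq:W3}
\end{gather}
The last one follows from $(P_jh)'(x)=\sum_k\phi_{jk}'(x)\langle h-h(x),\phi_{jk}\rangle$.

Interior wavelets have the form $2^{j/2}\psi(2^j\cdot-k)$, where $\psi$ is supported in a compact interval $D_\psi$. For large $j$ we fix a set $\mathcal K_j$ of $\asymp2^j$ interior indices for which the intervals $2^{-j}(k+D_\psi)\subset[0,1]$ are disjoint.

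\section{Private release and estimators}\label{sec:main}

\subsection{The mechanism}

Fix a finite set $\mathcal P\subset(0,d]$, for instance $\{1,\dots,d\}$. Let $j_0$ be the smallest integer with $j_0\ge j_*$ and $2^{j_0}\ge\kappa$. Set $e_{j_0-1,k}=\phi_{j_0k}$, and $e_{jk}=\psi_{jk}$ for $j\ge j_0$. This is an orthonormal basis, and $\sum_k|e_{jk}|\le A2^{j/2}$ for a constant $A$. Define a probability vector on $\{j\ge j_0-1\}$ by
\begin{equation}\label{eq:pi}
\pi_j\ \propto\ \frac1{(j-j_0+2)^2}+\frac{\one\{j\le j_0+2L\}}L+\sum_{p\in\mathcal P}\ \sum_{J\in\{J_{p,0,0},J_{p,1,0},J_p^\circ\}}\frac1{(1+|j-J|)^2}.
\end{equation}
The sum of the right side over $j$ is bounded above and below by constants. With $\theta=1/(1+e^\alpha)$, a data owner holding $x$ proceeds as follows.
\begin{enumerate}
\item She draws a level $j$ from $\pi$.
\item She draws a symbol $S$. It equals $(k,\operatorname{sign}e_{jk}(x))$ with probability $|e_{jk}(x)|/(A2^{j/2})$, and is empty with the remaining probability.
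\item She draws independent Bernoulli$(\theta)$ bits $Y^0_{k,+},Y^0_{k,-}$ for all $k$ at level $j$. If $S$ is not empty, she replaces the bit with index $S$ by a fair coin. Calling the result $Y$, she releases $Z=(j,Y)$.
\end{enumerate}
This mechanism $Q^*$ depends only on $n$, $\alpha$, $d$ and $\mathcal P$. Its output space is countable, so all estimators below are measurable.

\begin{proposition}
$Q^*\in\Q$.
\end{proposition}
\begin{proof}
The level does not depend on $x$. Given $j$ and $S$, the likelihood ratio of the law of $Y$ to that of $Y^0$ takes values in $\{1/(2-2\theta),\,1,\,1/(2\theta)\}$. After averaging over $S$, it still lies in $[1/(2-2\theta),1/(2\theta)]$. The ratio of these endpoints is $e^\alpha$.
\end{proof}

Let $\Delta=\frac12-\theta$ and $\Gamma_j=A2^{j/2}/(\pi_j\Delta)$. The analyst turns each report into the function
\[
U=\Gamma_j\sum_k(Y_{k,+}-Y_{k,-})\,e_{jk},
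\]
averages these over the data owners to get $\bar U$, and sets $\hat\beta_{jk}=\langle\bar U,\psi_{jk}\rangle$ and $\hat f_J=P_J\bar U$.

\subsection{Optimal rates}

We use two estimators. The first is a one-step estimator. Compute $\hat f_J$ from half of the reports, and choose $\tilde f\in\W$ that minimizes $\|\tilde f-\hat f_J\|_{m,\lambda}$ up to an additive error $2^{-J(p-m)}$. Compute $\hat f_{J'}^{(2)}$ from the other half, and put
\begin{equation}\label{eq:onestep}
\hat\Lambda=\Lambda(\tilde f)+T_{\tilde f}(\hat f^{(2)}_{J'}-\tilde f).
\end{equation}
The second plugs a density estimator into the Lipschitz extension $\bar\Lambda(g)=\inf_{f'\in\W}\{\Lambda(f')+\|g-f'\|_\Lambda\}$. By \eqref{eq:lip},
\begin{equation}\label{eq:ext}
|\bar\Lambda(g)-\Lambda(f)|\le\|g-f\|_\Lambda,\qquad f\in\W,\ g\in C^p .
\end{equation}
This bound does not involve the quadratic remainder, which is why we need no condition linking $p$ to $m$. Our main result is proved in Appendix~\ref{app:UB}.

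\begin{theorem}\label{thm:main}
For all $p\in\mathcal P$ and all $m,s,t$,
\begin{align*}
R_p(Q^*,\A_{m,s})&\asymp\inf_{Q\in\Q}R_p(Q,\A_{m,s})\asymp r_{p,a(p),0}^{p-s},\\
R_p(Q^*,\S_{m,t})&\asymp\inf_{Q\in\Q}R_p(Q,\S_{m,t})\asymp\sigma_{p,m,t}.
\end{align*}
Moreover, $R_p(Q^*,\A_{m,s})\lesssim r_{p,a(p),1}^{p-s}$ for every real $p\in(m\vee s,d]$.
\end{theorem}

The last bound is sharp in the sense of Theorem~\ref{thm:most}. When $\Lambda$ is also defined near $\W$, as in \citet{RSS25}, the ordinary plug-in rule suffices in the two main cases, and one density estimator serves both.

\begin{corollary}\label{cor:plug}
Let $p\in\mathcal P$. Suppose that \eqref{eq:diff} also holds for all $f\in\W$ and $g\in C^p$ with $\|g-f\|_{C^m}\le\delta$, for a fixed $\delta>0$. Let $\hat\Lambda$ be $\Lambda(\hat f_{J_{p,0,0}})$ truncated to $[\inf_\W\Lambda,\sup_\W\Lambda]$, with any value in this interval if it is undefined. Its maximal risk is $O(r_p^{p-s})$ if $\Lambda\in\A_{m,s}$ and $p\ge2m-s$. It is $O(\nb^{-1/2})$ if $\Lambda\in\S_{m,1}$ and $p\ge2m+1$.
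\end{corollary}

\begin{remark}
One release can serve all integers $p\ge1$. Let each data owner first draw and report $d\ge2$ with probability $2^{1-d}$, and then use $\mathcal P=\{1,\dots,d\}$. For each fixed $d$, this only multiplies the weights $\pi_j$ by a constant.
\end{remark}

\section{Adaptation}\label{sec:adapt}

If $t>\frac12$, the estimator built for $p=2m+1\in\mathcal P$ has the parametric rate, and it applies to all smoother densities because the classes $\W_p$ are nested. We therefore turn to atomic functionals. Let $\bar J=\lfloor\log_2(\nb/L^2)\rfloor$ and
\[
v_j=\begin{cases}1/\nb,&j<j_0,\\2^j/(N\pi_j),&j\ge j_0,\end{cases}\qquad\tau_j=C_0\sqrt{Lv_j},
\]
with $C_0$ from Lemma~\ref{lem:mom}. Define
\[
\check f=\sum_{j<\bar J}\sum_k\hat\beta_{jk}\one\{|\hat\beta_{jk}|>2\tau_j\}\,\psi_{jk}.
\]
The next two results are proved in Appendix~\ref{app:ad}.

\begin{theorem}\label{thm:adUB}
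Let $\Lambda\in\A_{m,s}$ have domain $\W\subseteq\W_{p_0}$, where $p_0>m\vee s$. Under $Q^*$, for all $p\in[p_0,d]$,
\[
\sup_{f\in\W\cap\W_p}\E_f|\bar\Lambda(\check f)-\Lambda(f)|\lesssim r_{p,1,b}^{p-s},\qquad b=\one\{p\notin\mathcal P\}.
\]
\end{theorem}

\begin{theorem}\label{thm:adLB}
Let $\mathcal I\subset(s,d]$ be a compact interval, possibly a single point. Fix $p'>\max\mathcal I$, $C'>0$ and $\eta\in(0,1]$. Let $Q\in\Q$, and let $\hat\Lambda_x$, $x\in[0,1]$, be estimators of $f^{(s)}(x)$ whose risks at the uniform density are at most $C'r_{p',1,1}^{p'-s}$. If $\nb\ge n_0(\eta)$, then
\[
\sup_x\sup_{f\in\W_p}\E_f|\hat\Lambda_x-f^{(s)}(x)|
\]
is at least $c\,r_{p,1,0}^{p-s}$ for all $p\in\mathcal I$. It is at least $c\,\eta\,r_{p,1,1}^{p-s}$ for all $p\in\mathcal I$ outside a set of measure $C\eta$.
\end{theorem}

The uniform density lies in every $\W_p$. Hence, for a set $\mathcal T\subset(s,d]$ of smoothness values,
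\[
\inf_{Q\in\Q}\ \sup_x\ \inf_{\hat\Lambda_x}\ \sup_{p\in\mathcal T}\ \sup_{f\in\W_p}r_{p,1,b}^{-(p-s)}\,\E_f|\hat\Lambda_x-f^{(s)}(x)|\asymp1,
\]
with $b=0$ if $\mathcal T$ is finite with at least two elements, and $b=1$ if $\mathcal T$ is a nondegenerate compact interval. For the lower bound, take $p'=\max\mathcal T$, and let $\mathcal I$ be $\{\min\mathcal T\}$ or the lower half of the interval.

\section{Examples}\label{sec:ex}

We revisit examples of \citet{RSS25}, with $\mathcal P=\{1,\dots,d\}$. By Theorems~\ref{thm:single} and~\ref{thm:main}, each rate below is optimal for every $\alpha$, even among mechanisms tailored to the functional.

\paragraph{Point evaluation.} The functional $f^{(s)}(x_0)$ lies in $\A_{0,s}$. Its rate is $r_p^{p-s}$ for all integers $p>s$.

\paragraph{Integrated squared derivatives.} Let $\Lambda(f)=\int(f^{(m)})^2$ with $m\ge1$. Integration by parts shows that a multiple of $\Lambda$ lies in $\A_{m,m-1}$ if $p\ge m+1$. The rate is $r_p^{p-m+1}$ for all such integers $p$. The earlier condition was $p\ge m+2$.

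\paragraph{Entropy.} On densities bounded below by a fixed constant in $(0,1)$, the functional $\int f\log f$ has $m=0$ and $\omega_f=1+\log f$. The rate is $\nb^{-1/2}$ for all $p\ge1$. The earlier condition was $p>2$.

\paragraph{Fisher information.} On the same densities, $\int(f')^2/f$ has $m=1$ and $s=0$ if $p\ge2$. The rate is $r_p^p$ for all such integers $p$. The earlier condition was $p\ge3$.

\appendix

\section{Auxiliary results and proofs of Section~\ref{sec:LB} on lower bounds}\label{app:LB}

\subsection{Auxiliary results}

Fix $Q\in\Q$. Let $\nu=QP_1$, and let $q(x,z)$ be a density of $dx\,Q(dz|x)$ with respect to $dx\,\nu(dz)$. For $h$ with $\int h=0$, define the quadratic form $I(h)=\int\langle q(\cdot,z),h\rangle^2\,\nu(dz)$.

\begin{lemma}\label{lem:info}
For densities $g$ and $g+h$ with $\inf g>0$, we have $\chi^2(QP_{g+h},QP_g)\le I(h)/\inf g$. Moreover,
\[
I(h)\le\|h\|_2^2\wedge\kappa\|h\|_1^2,\qquad\sum_{j\ge j_*}\sum_kI(\psi_{jk})\le\kappa/4 .
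\]
\end{lemma}
\begin{proof}
For almost every $z$, $q(\cdot,z)$ is a probability density. So the $\nu$-density $\langle q(\cdot,z),g\rangle$ of $QP_g$ is at least $\inf g$, which gives the first claim. Jensen's inequality gives $I(h)\le\|h\|_2^2$.

A variable with mean one and values in $[x_-,x_+]$ has variance at most $(x_+-1)(1-x_-)$. For almost every $x$, $q(x,\cdot)$ lies in $[e^{-\alpha},e^\alpha]$, so its variance under $\nu$ is at most $\kappa$. Minkowski's inequality yields $I(h)\le\kappa\|h\|_1^2$.

Now apply the privacy constraint to averages over dyadic intervals and use Lebesgue differentiation. For almost every $z$, the essential range of $q(\cdot,z)$ lies in some interval $[\tau,e^\alpha\tau]$. Thus $\|q(\cdot,z)-1\|_2^2\le(e^\alpha\tau-1)(1-\tau)\le\kappa/4$, and Bessel's inequality gives the last claim.
\end{proof}

Put $w_j=\kappa^{-1}\sum_kI(\psi_{jk})$, so that $\sum_jw_j\le1$. Let
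\[
u_j=\frac1n\vee\frac{2^j}{Nw_j}\in(0,\infty].
\]
By Lemma~\ref{lem:info}, on any subset of $\mathcal K_j$ of at least half its size,
\begin{equation}\label{eq:avg}
\text{the average of }nI(\psi_{jk})\text{ is }O(1/u_j).
\end{equation}

\begin{lemma}\label{lem:level}
For $J=J_{p,a,b}$, consider the inequality
\begin{equation}\label{eq:level}
J^au_J\ge c\,\eta\,2^{-J(2p+1)}.
\end{equation}
If $b=0$, it holds with $\eta=1$. If $b=1$ and $\eta\in(0,1]$, it holds for all $p$ in a given compact subinterval of $(0,d]$, outside a set of measure $C\eta$.
\end{lemma}
\begin{proof}
Since $2^J\ge1/r_{p,a,b}$, we have $L^a(1/n\vee L^b2^J/N)\ge2^{-J(2p+1)}$. As $J\asymp L$, \eqref{eq:level} holds whenever $w_J\le1/(\eta L^b)$. This settles $b=0$. For $b=1$, at most $\eta L$ levels violate the condition. The function $p\mapsto\log_2(1/r_{p,a,1})$ decreases with slope at most $-cL$. So each level equals $J_{p,a,1}$ on a set of $p$ of measure at most $C/L$.
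\end{proof}

We use the usual reduction to testing. Let $\mathcal F^+$ and $\mathcal F^-$ be finite sets of densities. Call them \emph{indistinguishable} if the uniform mixtures of $(QP_f)^n$ over the two sets are within $\frac12$ in total variation. If in addition $\min_{\mathcal F^+}\Lambda-\max_{\mathcal F^-}\Lambda\ge G$, then $R_p(Q,\Lambda)\ge G/8$. By Lemma~\ref{lem:info}, two single densities $g$ and $g+h$ are indistinguishable if $nI(h)\le\frac12\inf g$.

\begin{lemma}\label{lem:mix}
There is $c_0>0$ such that the following holds. Let $\mathcal J$ be a finite set of levels, $D\ge1$ an integer and $B_j=\lfloor|\mathcal K_j|/D\rfloor\ge40$. Let $\xi_j>0$ satisfy
\[
\xi_j^2\le c_0u_j\log(2D),\qquad\sum_{j\in\mathcal J}\xi_j2^{j(p+1/2)}\le c_0,\qquad\sum_{j\in\mathcal J}2^{-B_j/16}\le\tfrac12 .
\]
Then there are indistinguishable sets $\mathcal F^\pm\subset\W_p$ such that, for all $f\in\mathcal F^+$ and $g\in\mathcal F^-$,
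\[
f-g=\sum_{j\in\mathcal J}\xi_j\sum_{k\in\mathcal K_j}\varepsilon_{jk}\psi_{jk},\qquad\varepsilon_{jk}\in\{0,\pm1,\pm2\},
\]
where for each $j$ the number of nonzero $\varepsilon_{jk}$ is between $B_j/8$ and $2B_j$.
\end{lemma}
\begin{proof}
Fix $j$ and write $B=B_j$. Form $B$ disjoint groups of $D$ indices in $\mathcal K_j$. A \emph{word} chooses one index and one sign in each group. We identify it with $h=\xi_j\sum\pm\psi_{jk}$, summed over the chosen indices.

For a uniformly random word the cross terms of $I$ have mean zero, so $\E\,nI(h)\lesssim\xi_j^2B/u_j$ by \eqref{eq:avg}. If $c_0$ is small, at least half of the $(2D)^B$ words therefore satisfy $e^{2nI(h)}\le(2D)^{B/8}$. A Hamming ball of radius $B/8$ contains at most $2^{0.545B}(2D)^{B/8}\le(2D)^{0.67B}$ words. Greedy selection among the good words thus gives $2H$ words $h_1,h_1',\dots,h_H,h_H'$ at mutual distance greater than $B/8$, where $H=\lceil(2D)^{B/4}\rceil$.

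Split each pair $(h_i,h_i')$ between two sets $\mathcal C_j^+$ and $\mathcal C_j^-$ according to a fair sign $\zeta_i$, independently over pairs and levels. Let $\mathcal F^\pm=1+\sum_j\mathcal C_j^\pm$. The claim about $f-g$ is then clear. By \eqref{eq:W1}, if $c_0$ is small, all these functions and their partial sums lie in $\W_p$ and are at least $\frac12$.

To compare the mixtures, replace $\mathcal C_j^+$ by $\mathcal C_j^-$ one level at a time. Condition on the words at the other levels, and let $g$ be one plus their sum. It is independent of the signs at level $j$. The likelihood ratio $\ell_h$ of $(QP_{g+h})^n$ to $(QP_g)^n$ satisfies $\E_g\ell_h^2\le e^{2nI(h)}\le H^{1/2}$. Averaged over the signs, the total variation distance caused by this replacement is
\[
\frac1{2H}\E_\zeta\E_g\Big|\sum_i\zeta_i(\ell_{h_i}-\ell_{h_i'})\Big|\le\frac{(2H^{3/2})^{1/2}}{2H}\le H^{-1/4}\le2^{-B/16}.
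\]
Summing over levels shows that some choice of signs makes $\mathcal F^\pm$ indistinguishable.
\end{proof}

The next lemma builds a differentiable functional that separates two such sets.

\begin{lemma}\label{lem:sep}
Let $y$ map $C^p$ linearly into a finite-dimensional Euclidean space, with $|y(h)|\le\|h^{(m)}\|_2$. Let $K$ be a compact convex subset of that space containing $0$, and let $\mathcal F^\pm\subset\W_p$ be finite. Suppose that for all $f\in\mathcal F^+$ and $g\in\mathcal F^-$, some $z\in K$ satisfies $z\cdot y(f-g)\ge\epsilon$ and $|z|^2\le\varrho$. Then some $\Lambda$ satisfies \eqref{eq:diff} on all of $C^p$, with $T_fh=z_f\cdot y(h)$ and $z_f\in K$, and
\[
\Lambda=0\ \text{ on }\mathcal F^-,\qquad\Lambda\ge\tfrac12(\epsilon\wedge\epsilon^2/\varrho)\ \text{ on }\mathcal F^+ .
\]
\end{lemma}
\begin{proof}
Define
\begin{gather*}
\Theta(x)=\max_{z\in K}\{z\cdot x-\tfrac12|z|^2\}=\tfrac12|x|^2-\tfrac12\operatorname{dist}(x,K)^2,\\
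\Theta_-(x)=\min_{g\in\mathcal F^-}\Theta(x-y(g)),\qquad\Phi(x)=\sup_{x'}\{\Theta_-(x')-|x-x'|^2\},
\end{gather*}
and $\Lambda=\Phi\circ y$. As $0\le\Theta(x)\le\frac12|x|^2$, the function $\Phi$ is finite and vanishes on $y(\mathcal F^-)$. On $y(\mathcal F^+)$ we have $\Phi\ge\Theta_-\ge\max_{0\le\tau\le1}(\tau\epsilon-\frac12\tau^2\varrho)\ge\frac12(\epsilon\wedge\epsilon^2/\varrho)$.

The function $\Phi+|\cdot|^2$ is a supremum of affine functions, so it is convex. The function $\Theta_--\frac12|\cdot|^2$ is a minimum of concave functions, so it is concave. Hence
\[
\Phi(x)-|x|^2=\sup_{x'}\{\Theta_-(x')-\tfrac12|x'|^2-\tfrac12|x'-2x|^2\}
\]
is concave, being the partial supremum of a jointly concave function. It follows that $\Phi$ is differentiable, with $|\Phi(x+e)-\Phi(x)-\nabla\Phi(x)\cdot e|\le|e|^2$. This gives \eqref{eq:diff}, with $\lambda_m$ equal to Lebesgue measure.

Finally, the inequality $\Theta(x+e)\le\Theta(x)+\max_{z\in K}z\cdot e$ passes to $\Theta_-$ and then to $\Phi$. So $\nabla\Phi(x)\in K$.
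\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}

For (i), compare $f_0$ with $f_0+h$, where $h=c\,\nb^{-1/2}g$. Lemma~\ref{lem:info} gives $nI(h)\lesssim c^2$. By \eqref{eq:diff}, the two values of $\Lambda$ differ by $\gtrsim\nb^{-1/2}$.

For (ii), let $x_0$ be an atom of $\mu_{s,f_0}$. Take $g\in C_c^\infty(\R)$ with $g^{(s)}(0)\ne0$ and with integral zero on each of $(-\infty,0]$ and $[0,\infty)$. Put $h=c\,r_p^p\,g((\cdot-x_0)/r_p)$. For small $c$ and large $\nb$ we have $f_0+h\in\W$, and $nI(h)\lesssim c^2(nr_p^{2p+1}\wedge Nr_p^{2p+2})\le c^2$. Dominated convergence gives
\[
T_{f_0}h=c\,r_p^{p-s}\big(g^{(s)}(0)\,\mu_{s,f_0}(\{x_0\})+o(1)\big).
\]
The remainder in \eqref{eq:diff} is $O(c^2r_p^{2(p-m)})=O(c^2r_p^{p-s})$. Taking $c$ small concludes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:most} and of the atomic case of Theorem~\ref{thm:class}}

Let $a=a(p)$ and $J=J_{p,a,b}$. By Lemma~\ref{lem:level}, it suffices to deduce $R_p(Q,\A_{m,s})\gtrsim\eta2^{-J(p-s)}$ from \eqref{eq:level}. Put $\xi=c\sqrt\eta\,2^{-J(p+1/2)}$ with $c$ small.

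\emph{The case $p\ge2m-s$.} By \eqref{eq:avg}, some $k\in\mathcal K_J$ has $nI(\xi\psi_{Jk})\le\frac12$. So $1$ and $1+\xi\psi_{Jk}\in\W_p$ are indistinguishable. At a suitable point $x$, their $s$-th derivatives differ by $\gtrsim\sqrt\eta\,2^{-J(p-s)}$. Take $\Lambda(f)=f^{(s)}(x)$.

\emph{The case $p<2m-s$.} Here $m'=m-s\ge1$, because $m<p$. Let $\gamma=\frac12\min(1,2m-s-p)$ and $D=\lceil2^{\gamma J}\rceil$. Since $\log(2D)\gtrsim J$, Lemma~\ref{lem:mix} applies with $\mathcal J=\{J\}$ and $B=B_J\asymp2^{J(1-\gamma)}$.

Write $\nabla_\delta g=g(\cdot+\delta)-g$. As $\psi^{(m)}\not\equiv0$, we can fix $x^*$ and $\delta>0$ with $[x^*,x^*+m'\delta]\subset D_\psi$ and $\nabla_\delta^{m'}\psi^{(s)}(x^*)\ne0$. For $k\in\mathcal K_J$ set
\[
y_k(h)=\tau\,2^{-m'}\,\nabla^{m'}_{\delta2^{-J}}h^{(s)}\big(2^{-J}(k+x^*)\big),\qquad\tau=c'2^{J(m'-1/2)} .
\]
By the Cauchy--Schwarz inequality, $|\nabla_\delta^{m'}g(x)|^2\lesssim\delta^{2m'-1}\int_x^{x+m'\delta}|g^{(m')}|^2$. The windows are disjoint, so $|y(h)|\le\|h^{(m)}\|_2$ for small $c'$.

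Let $K=\{z:\sum_k|z_k|\le1/\tau\}$. For $z\in K$, the map $h\mapsto z\cdot y(h)$ integrates $h^{(s)}$ against a discrete measure of total variation at most one. Lemma~\ref{lem:sep} therefore produces a member of $\A_{m,s}$.

Given $f\in\mathcal F^+$ and $g\in\mathcal F^-$, take $z_k=\operatorname{sign}(y_k(f-g))/(2B\tau)$. Then $z\in K$, and
\[
z\cdot y(f-g)\gtrsim\xi2^{J(s+1/2)}\asymp\sqrt\eta\,2^{-J(p-s)},\qquad|z|^2\le\frac1{2B\tau^2}\lesssim2^{-J(2m'-\gamma)}\le2^{-J(p-s)} .
\]
The resulting functional separates $\mathcal F^\pm$ by $\gtrsim\eta2^{-J(p-s)}$.\qed

\subsection{Proof of the smooth case of Theorem~\ref{thm:class}}

The term $\nb^{-1/2}$ follows from Theorem~\ref{thm:single}(i), applied to a fixed linear functional. It dominates $N^{-(p+t)/(2p+1)}$ when $t\ge\frac12$.

\emph{Linear functionals with $t\le\frac12$.} Let $\mathcal J=\{J_p^\circ\}$ if $t<\frac12$, and $\mathcal J=\{j_*,\dots,J_p^\circ\}$ if $t=\frac12$. For signs $\zeta_{jk}$, put
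\[
h=cN^{-1/2}\sum_{j\in\mathcal J}\sum_k\zeta_{jk}\psi_{jk},\qquad\omega=c\sum_{j\in\mathcal J}2^{-j(t+1/2)}\sum_k\zeta_{jk}\psi_{jk}.
\]
For small $c$, \eqref{eq:W1} and \eqref{eq:W3} give $1+h\in\W_p$ and $\|\omega\|_{C^t}\le1$. Averaging over the signs and using Lemma~\ref{lem:info}, we find signs with $nI(h)\le c^2/4$. Also $\langle\omega,h\rangle=c^2N^{-1/2}\sum_{j\in\mathcal J}2^{j(1/2-t)}$. Thus $\Lambda(f)=\langle\omega,f\rangle$ gives the term $N^{-(p+t)/(2p+1)}$ for $t<\frac12$, and the term $LN^{-1/2}$ for $t=\frac12$.

\emph{A common step for the nonlinear terms.} Let $\mathcal F^\pm$ come from Lemma~\ref{lem:mix} with $D=1$ and $\mathcal J\subseteq\{j_-,\dots,j_+\}$. Let $\Pi=P_{j_++1}-P_{j_-}$, with range $E$. We apply Lemma~\ref{lem:sep} with
\[
y(h)=c2^{j_-m}\Pi h,\qquad K=\{c^{-1}2^{-j_-m}\omega:\ \omega\in E,\ \|\omega\|_{C^t}\le1\}.
\]
For small $c$, the map $y$ is admissible by \eqref{eq:W2}, and the resulting functional lies in $\S_{m,t}$. By \eqref{eq:W1}, all $z\in K$ have $|z|^2\lesssim2^{-2j_-(m+t)}$. Suppose that for each pair $f\in\mathcal F^+$, $g\in\mathcal F^-$ there is $\omega\in E$ with $\|\omega\|_{C^t}\lesssim1$ and $\langle\omega,f-g\rangle\gtrsim\epsilon$. Then
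\begin{equation}\label{eq:common}
R_p(Q,\S_{m,t})\gtrsim\epsilon\wedge\epsilon^22^{2j_-(m+t)} .
\end{equation}

\emph{The powers of $r_p$.} Take the single level $J=J_{p,0,0}$ and $\xi_J=c2^{-J(p+1/2)}$, which Lemma~\ref{lem:level} permits. With $\omega=2^{-J(t+1/2)}\sum_k\varepsilon_{Jk}\psi_{Jk}$ we get $\epsilon=2^{-J(p+t)}$. So \eqref{eq:common} gives $r_p^{p+t}\wedge r_p^{2(p-m)}$. This is $r_p^{2(p-m)}$ if $p\ge2m+t$, and $r_p^{p+t}$ otherwise.

\emph{The case $t=\frac12$, $p<2m+\frac12$.} Fix $\beta$ with $1/(4m+2)<\beta<1/(2p+1)$. Use all levels with $n^{1/(4m+2)}\le2^j\le n^\beta$, and $\xi_j=cn^{-1/2}$. Lemma~\ref{lem:mix} applies because $u_j\ge1/n$. By \eqref{eq:W3} we may take $\omega=\sum_j2^{-j}\sum_k\varepsilon_{jk}\psi_{jk}$, which gives $\epsilon=n^{-1/2}\log n$. As $2^{j_-(2m+1)}\ge n^{1/2}$, the bound \eqref{eq:common} is $\gtrsim Ln^{-1/2}$.

\emph{The case $t=1$, $p<2m+1$.} Fix $\beta$ with $1/(4m+4)<\beta<1/(2p+2)$. Let $j_-,\dots,j_+$ be the levels with $N^{1/(4m+4)}\le2^j\le N^\beta$. Let $\mathcal J$ consist of those with $w_j\le2/(j_+-j_-+1)$. These are at least half of them, so $\ell=|\mathcal J|\asymp\log N$. On $\mathcal J$ we have $u_j\ge2^j\ell/(2N)$. Lemma~\ref{lem:mix} thus applies with $\xi_j=2^{j/2}\xi$, where $\xi=c\sqrt{\ell/N}$.

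Fix a pair $f,g$, and let $\Psi$ be the compactly supported primitive of $\psi$. Define
\[
F(x)=\frac1\xi\int_0^x(f-g)=\sum_{j,k}\varepsilon_{jk}\Psi(2^jx-k),\qquad G=\sum_{j,k}2^{-3j/2}\varepsilon_{jk}\psi_{jk},
\]
so that $G'(x)=\sum_{j,k}\varepsilon_{jk}\psi'(2^jx-k)$.

We claim that $\|F\|_4+\|G'\|_4\lesssim\sqrt\ell$. Both $\Psi$ and $\psi'$ are $C^1$ and have integral zero. So in either sum, the part at level $j$ has mean zero, is bounded, has a derivative of size $O(2^j)$, and has a primitive of size $O(2^{-j})$. Its $l$-th dyadic martingale difference is therefore $O(2^{-|l-j|})$. The martingale differences of the whole sum are then bounded by numbers $c_l$ with $\sum_lc_l^2\lesssim\ell$. The Azuma--Hoeffding inequality proves the claim.

Orthonormality, integration by parts and H\"older's inequality now give
\[
\ell\lesssim\sum_j2^{-j}\sum_k\varepsilon_{jk}^2=\int GF'\le\|G'\|_4\|F\|_1^{1/2}\|F\|_2^{1/2}\lesssim\ell^{3/4}\|F\|_1^{1/2}.
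\]
Hence $\|F\|_1\gtrsim\sqrt\ell$. Let $\omega_0(x)=-\int_0^x\operatorname{sign}F$ and $\omega=\Pi\omega_0$. Then $\|\omega\|_{C^1}\lesssim1$ by \eqref{eq:W3}. Since $f-g\in E$,
\[
\langle\omega,f-g\rangle=\langle\omega_0,f-g\rangle=\xi\|F\|_1\gtrsim\ell N^{-1/2}.
\]
As $2^{j_-(2m+2)}\ge N^{1/2}$, the bound \eqref{eq:common} is $\gtrsim LN^{-1/2}$.\qed

\section{Proofs of Section~\ref{sec:main} on the release and the estimators}\label{app:UB}

\subsection{Auxiliary results}

Write $\beta_{jk}=\langle f,\psi_{jk}\rangle$, and recall $v_j$ and $\bar J$ from Section~\ref{sec:adapt}.

\begin{lemma}\label{lem:mom}
Let $\|f\|_\infty\le M$. For every $J$ and $g\in V_J$, the variable $\langle\bar U,g\rangle$ has mean $\langle f,g\rangle$ and variance $O(\sum_jv_j\|g_j\|_2^2)$. Moreover, there is a constant $C_0$ such that the event
\[
\mathcal E=\{|\hat\beta_{jk}-\beta_{jk}|\le C_0\sqrt{Lv_j}\ \text{ for all }j<\bar J\text{ and all }k\}
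\]
has probability at least $1-\nb^{-2d-4}$.
\end{lemma}
\begin{proof}
Given the level and the symbol, a bit has mean $\theta+\Delta$ if its index is $S$, and mean $\theta$ otherwise. So $\E[\langle U,e_{jk}\rangle|X]=e_{jk}(X)$, which proves unbiasedness.

Write $U=U^0+U^1$, where $U^0$ is computed from the bits $Y^0$. Condition on the level $j$, and let $c_k=\langle g,e_{jk}\rangle$. Then $\langle U^0,g\rangle$ is centred, with variance at most $2\theta\Gamma_j^2\sum_kc_k^2$. The variable $\langle U^1,g\rangle$ vanishes if $S$ is empty. It is at most $\Gamma_j|c_k|$ in absolute value if $S=(k,\pm)$, an event of probability at most $M\|e_{jk}\|_1/(A2^{j/2})\lesssim2^{-j}$. Since $\Delta^{-2}=4+16/\kappa$ and $\theta\Delta^{-2}\le8/\kappa$, we obtain
\[
\E\langle U^0,g\rangle^2+\E\langle U^1,g\rangle^2\lesssim\sum_{j\ge j_0-1}\frac{1+2^j/\kappa}{\pi_j}\sum_k\langle g,e_{jk}\rangle^2 .
\]
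We have $2^{j_0}\asymp1\vee\kappa$ and $\pi_{j_0-1}\gtrsim1$. So the fraction is $O(nv_j)$ for $j\ge j_0$, and $O(n/\nb)$ for $j=j_0-1$. This proves the variance bound.

For the second claim we use Bernstein's inequality and a union bound over at most $\nb$ coefficients. It suffices to express $\hat\beta_{jk}-\beta_{jk}$ through sums of independent centred terms, with total variance $O(v_j)$ and with a bound $B$ on the terms that satisfies $B^2\lesssim v_j/L$.

If $j_0\le j<\bar J$, the summands $n^{-1}\langle U_i,\psi_{jk}\rangle$ are bounded by $B=\Gamma_j/n$. Since $\pi_j\gtrsim1/L$,
\[
\frac{B^2}{v_j}\lesssim\frac{\kappa}{n\pi_j\Delta^2}\lesssim\frac{L(1\vee\kappa)}n\lesssim\frac{L2^j}n\le\frac1L .
\]
If $j<j_0\wedge\bar J$, then $\psi_{jk}\in V_{j_0}$ has coefficients $O(2^{(j-j_0)/2})$ in the basis $(\phi_{j_0k'})_{k'}$. Apply Bernstein's inequality once to the terms $U_i^1$. Apply it again, conditionally on the chosen levels, to the independent differences $Y^0_{i,k',+}-Y^0_{i,k',-}$ that make up the $U_i^0$. Their total conditional variance is at most $2\theta\Gamma_{j_0-1}^2/n\lesssim1/\nb$. In both cases $B\lesssim2^{j/2}/(n\Delta)$, so $B^2/v_j\lesssim2^j/n\le1/L$.
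\end{proof}

\begin{lemma}\label{lem:key}
Let $J=J_{p,a,b}$, where $p\in\mathcal P$ if $b=0$. Then
\begin{equation}\label{eq:key}
L^a2^jv_j\lesssim2^{-2Jp}\,2^{-(J-j)},\qquad j<J .
\end{equation}
For $f\in\W_p$ and integers $l<p$,
\begin{equation}\label{eq:point}
\sup_x\E_f|(\hat f_J-f)^{(l)}(x)|^2\lesssim2^{-2J(p-l)} .
\end{equation}
\end{lemma}
\begin{proof}
By the definition of $J$, we have $2^{J(2p+1)}\lesssim n/L^a$ and $2^{J(2p+2)}\lesssim N/L^{a+b}$. This gives \eqref{eq:key} for $j<j_0$. For $j_0\le j<J$ it follows from $\pi_j\gtrsim L^{-b}(1+J-j)^{-2}$, which holds by \eqref{eq:pi}.

For \eqref{eq:point}, apply Lemma~\ref{lem:mom} to $g=\sum_{j<J}\sum_k\psi_{jk}^{(l)}(x)\psi_{jk}$. The variance is $O(\sum_{j<J}2^{j(2l+1)}v_j)$, which \eqref{eq:key} bounds as required. The bias is $O(2^{-J(p-l)})$ by \eqref{eq:W1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The lower bounds are Theorem~\ref{thm:class}. Using half of the reports changes the variance bounds only by a constant factor. For the estimator \eqref{eq:onestep}, \eqref{eq:diff} gives
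\[
|\hat\Lambda-\Lambda(f)|\le|T_{\tilde f}(\hat f_{J'}^{(2)}-f)|+\|\tilde f-f\|_{m,\lambda}^2 .
\]
We have $\|\tilde f-f\|_{m,\lambda}\le2\|\hat f_J-f\|_{m,\lambda}+2^{-J(p-m)}$. By \eqref{eq:point} and Fubini's theorem, the last term therefore has mean $O(2^{-2J(p-m)})$. To bound the first term we condition on $\tilde f$.

\emph{Atomic functionals.} Let $b=\one\{p\notin\mathcal P\}$. If $p\ge2m-s$, take $J=J'=J_{p,0,b}$. Integrating \eqref{eq:point} against the measures $|\mu_{l,\tilde f}|$ bounds the mean of the first term by $O(2^{-J(p-s)})$. This dominates $2^{-2J(p-m)}$. If $p<2m-s$, use Theorem~\ref{thm:adUB}. As $r_{p,a,0}\le r_{p,a,1}$, both claims about $\A_{m,s}$ follow.

\emph{Smooth functionals with $p\ge2m+t$.} Take $J=J_{p,0,0}$ and $J'=J_p^\circ$. The function $\omega=\omega_{\tilde f}$ satisfies $\|\omega\|_2\le1$ and $\|\omega_j\|_2\lesssim2^{-jt}$. So $\langle\omega,\hat f_{J'}^{(2)}-f\rangle$ has bias $O(2^{-J'(p+t)})=O(N^{-(p+t)/(2p+1)})$. Its variance is at most a constant times
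\begin{equation}\label{eq:linvar}
\frac1\nb+\frac1N\sum_{j_0\le j<J'}\frac{2^{j(1-2t)}}{\pi_j}.
\end{equation}
Each of the three parts of \eqref{eq:pi} handles one case.
\begin{itemize}
\item For $t>\frac12$, the first part shows that the sum is $O(1)$.
\item For $t=\frac12$, the second part shows that it is $O(L^2)$. Here $J'\le j_0+2L$, because $N\le2^{j_0}\nb$.
\item For $t<\frac12$, the third part shows that it is $O(2^{J'(1-2t)})=O(N^{1-2(p+t)/(2p+1)})$.
\end{itemize}
In each case the risk is $O(\sigma_{p,m,t})$.

\emph{Smooth functionals with $p<2m+t$.} Use $\bar\Lambda(\hat f_J)$ with $J=J_{p,0,0}$. By \eqref{eq:ext}, it suffices to bound $\E\|\hat f_J-f\|_\Lambda$. We have $\|h\|_\Lambda\lesssim\sum_j2^{-jt}\|h_j\|_2$, and $\E\|(\hat f_J-f)_j\|_2^2\lesssim2^jv_j$ for $j<J$. Hence
\[
\E\|\hat f_J-f\|_\Lambda\lesssim\nb^{-1/2}\sum_{j<J}2^{j(1/2-t)}+N^{-1/2}\sum_{j_0\le j<J}\frac{2^{j(1-t)}}{\sqrt{\pi_j}}+r_p^{p+t}.
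\]
Recall that $2^{J(p+1/2)}\lesssim\nb^{1/2}$ and $2^{J(p+1)}\lesssim N^{1/2}$.

The first term is $O(\nb^{-1/2})$ for $t>\frac12$ and $O(r_p^{p+t})$ for $t<\frac12$. For $t=\frac12$ it is $O(L\nb^{-1/2})=O(Ln^{-1/2}+r_p^{p+1/2})$. The second term is $O(N^{-1/2})$ for $t>1$ and $O(r_p^{p+t})$ for $t<1$, by the first and third parts of \eqref{eq:pi} respectively.

For $t=1$ we use instead the bound $\|h\|_\Lambda^2\lesssim\sum_j4^{-j}\|h_j\|_2^2$, which follows from \eqref{eq:W2}. It gives
\[
\E\|\hat f_J-f\|_\Lambda^2\lesssim\sum_{j<J}2^{-j}v_j+r_p^{2p+2}\lesssim\frac1\nb+\frac{L^2}N .
\]
Again the risk is $O(\sigma_{p,m,t})$ in each case.\qed

\subsection{Proof of Corollary~\ref{cor:plug}}

Let $J=J_{p,0,0}\le\bar J$. On $\mathcal E$, \eqref{eq:W1} and \eqref{eq:key} give $\|\hat f_J-f\|_{C^m}\lesssim\sqrt L\,r_p^{p-m}$, which is below $\delta$ for large $\nb$. Off $\mathcal E$ the error is bounded, by truncation and \eqref{eq:lip}. So the risk is $O(\E|T_f(\hat f_J-f)|+r_p^{2(p-m)}+1/\nb)$.

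In the atomic case, conclude by \eqref{eq:point}. In the smooth case, the linear term has variance $O(1/\nb)$ as in \eqref{eq:linvar}, and bias $O(r_p^{p+1})$. Finally, $r_p^{2(p-m)}\le r_p^{p+1}\le\nb^{-1/2}$.\qed

\section{Proofs of Section~\ref{sec:adapt} on adaptation}\label{app:ad}

\subsection{Proof of Theorem~\ref{thm:adUB}}

By \eqref{eq:ext}, it suffices to bound $\E\|\check f-f\|_{C^s}$. Let $J=J_{p,1,b}\le\bar J$.

On $\mathcal E$, a retained coefficient has $|\beta_{jk}|>\tau_j$, and a discarded one with $j<\bar J$ has $|\beta_{jk}|\le3\tau_j$. So each coefficient with $j<\bar J$ has error at most $3(\tau_j\wedge|\beta_{jk}|)$. By \eqref{eq:W1} and \eqref{eq:key}, on $\mathcal E$,
\[
\|\check f-f\|_{C^s}\lesssim\sum_{j<J}2^{js}\sqrt{L2^jv_j}+\sum_{j\ge J}2^{-j(p-s)}\lesssim2^{-J(p-s)} .
\]
For $j<\bar J$ we have $v_j\lesssim1$, and so $\E\hat\beta_{jk}^2\lesssim1$. This gives the crude bound $\E\|\check f-f\|_{C^s}^2\lesssim\nb^{2d+2}$. By the Cauchy--Schwarz inequality, $\mathcal E^c$ contributes $O(1/\nb)$, which is negligible.\qed

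\subsection{Proof of Theorem~\ref{thm:adLB}}

Let $J=J_{p,1,b}$, and assume \eqref{eq:level} with $a=1$. By Lemma~\ref{lem:level}, it suffices to prove the lower bound $c\sqrt\eta\,2^{-J(p-s)}$.

The exponents $(p-s)/(2p+1)$ and $(p-s)/(2p+2)$ increase strictly in $p$. So there is $\gamma>0$ such that $C'r_{p',1,1}^{p'-s}\le\nb^{-\gamma}2^{-J(p-s)}$ for all $p\in\mathcal I$ and large $\nb$.

Put $\xi=c\sqrt\eta\,2^{-J(p+1/2)}$. By \eqref{eq:avg}, some $k\in\mathcal K_J$ has $nI(\xi\psi_{Jk})\lesssim c^2J$. Let $f_0=1$ and $f_1=1+\xi\psi_{Jk}$. For small $c$ we have $f_1\in\W_p$, and the likelihood ratio of $(QP_{f_1})^n$ to $(QP_{f_0})^n$ has second moment at most $\nb^{\gamma/2}$.

Choose $x$ such that $G=|f_1^{(s)}(x)-f_0^{(s)}(x)|\gtrsim\sqrt\eta\,2^{-J(p-s)}$. Let $\mathcal B$ be the event $\{|\hat\Lambda_x-f_0^{(s)}(x)|\ge G/2\}$. Markov's inequality gives $\P_{f_0}(\mathcal B)\lesssim\eta^{-1/2}\nb^{-\gamma}$. By the Cauchy--Schwarz inequality, $\P_{f_1}(\mathcal B)^2\lesssim\eta^{-1/2}\nb^{-\gamma/2}$. Hence $\P_{f_1}(\mathcal B)\le\frac12$ for $\nb\ge n_0(\eta)$. On $\mathcal B^c$ the error at $f_1$ is at least $G/2$, so the risk at $f_1$ is at least $G/4$.\qed

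\end{document}
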